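\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\bd{\partial}\def\ot{\otimes}\def\ol{\overline}\def\eps{\varepsilon}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\tA{\widetilde A}\def\tC{\widetilde C}\def\be{\mathbf e}
\def\ip#1#2{\langle #1,#2\rangle}

\title{A state sum without an evaluation map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walker's universal state sum requires a pivotal $n$-category together with a nondegenerate evaluation of diagrams on the $n$-sphere. We remove the evaluation from the input. For odd $n$ it always exists, and there is a canonical choice. For every even $n$ it can fail to exist, and a corrected state sum defines a TQFT on manifolds with Euler structure. The only hypotheses are finiteness and semisimplicity on balls.
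\end{abstract}

\tableofcontents

\section{Introduction}

Walker \cite{W21} builds an $(n+1)$-dimensional path integral, and a state sum computing it, from the skein theory $A$ of a pivotal $n$-category $C$. His theorem \cite[\S4.1]{W21} has three hypotheses.
\begin{itemize}
\item[(W1)] The spaces $A(S^k\times B^{n-k};b)$ are finite-dimensional for all $k$ and $b$.
\item[(W2)] The categories $A(S^k\times B^{n-k-1};c)$ are semisimple for all $k$ and $c$.
\item[(W3)] There is a homeomorphism-invariant functional $z$ on $A(S^n)$ inducing nondegenerate pairings on all the spaces $A(B^n;b)$.
\end{itemize}
We call such a $z$ an \emph{evaluation}. For a pivotal fusion category, (W3) is sphericality. The later constructions in arbitrary dimension also take it as given. Liu \cite{Liu} and Feng--Liu \cite{FL} start from a sphere functional, and assume either positivity or the nonvanishing of all higher global dimensions. Wesley \cite{Wes} starts from a positive sphere trace. Sphericality is likewise a hypothesis of the four-dimensional state sum of Douglas and Reutter \cite{DR}.

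This paper determines what happens without (W3). For odd $n$ nothing is lost, because (W3) follows from (W1) and (W2). For even $n$ that implication is false, but a state sum still exists and depends on an Euler structure. In both cases we replace (W1) and (W2) by conditions on balls alone. The precise statement is Theorem \ref{main}.

The even case has precedents in dimension three. Kuperberg \cite{Kup} defined invariants of combed $3$-manifolds from Hopf algebras. Douglas, Schommer-Pries and Snyder \cite{DSS} conjectured that pivotal fusion categories give combed field theories. Runkel \cite{Run} studied the skein modules of non-spherical fusion categories, which vanish on $S^2$; see also \cite{HSS}. Changing the pivotal structure does not always help, since some pivotal fusion categories have no spherical structure \cite{PS}.

The proof borrows three ideas. The positivity argument extends the proof by Etingof, Nikshych and Ostrik \cite{ENO} that a fusion category has positive global dimension. The passage from nonzero dimensions to semisimplicity extends M\"uger's theorem on the Drinfeld center \cite{Mu}; for fusion $2$-categories compare \cite{Dec}. Building the path integral one handle index at a time is Walker's method, developed further in announced work of Reutter and Walker and in \cite{Hai}.

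We work over $\CC$, with oriented or unoriented manifolds. The Spin and Pin cases, postponed in \cite{W21}, are not treated here either. We assume $n\ge2$, the case $n=1$ being elementary.

\section{The state sum}

\subsection{The sum}\label{sum}

Let $C$ be a finite semisimple $H$-pivotal $n$-category, with $H=SO(n)$ or $O(n)$. The terms used here are defined in \ref{ncat} and \ref{evals}.

A diagram $D$ on $S^n$ has a value $\ev_\infty(D)\in\CC$ once a base point $\infty$ is chosen in one of its regions. Moving $\infty$ across a wall labeled $f$ multiplies this value by a constant $\delta(f)\ne0$. Each minimal morphism $x$ has an associated diagram $S_x$ on $S^n$.

For a minimal $k$-morphism $x$ with $k\ge1$, and a base point in a region of its boundary, put
\[
N_\infty(x)=1\quad(k=n-1),\qquad
N_\infty(x)=\sum_{y:x\to x}\frac{\ev_\infty(S_y)^2}{N_\infty(y)}\quad(k<n-1).
\]
All sums over minimal morphisms run through representatives of equivalence classes. For a minimal $0$-morphism $p$ put
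\[
N(p)=\sum_{f:p\to p}\frac{\ev_-(S_f)\ev_+(S_f)}{N_-(f)},
\]
where $-$ and $+$ denote base points on the source and target sides of $f$.

Let $W$ be a closed $(n+1)$-manifold with a cell decomposition, thickened to a handle decomposition. Choose a base point $\infty_h\in\bd h$ for each handle $h$, lying inside a top-dimensional cell. A labeling $\beta$ is chosen from the top down, as in \cite{W21}. A $j$-cell with $j\ge2$ receives a minimal $(n+1-j)$-morphism, whose boundary is fixed by the earlier labels. A $1$-cell receives a basis vector of the appropriate space of $n$-morphisms at one end, and the dual vector with respect to $\ev_{\infty_h}$ at the other. We set $N=1$ for $0$- and $1$-handles. The labeling puts a diagram $\beta(\bd h)$ on the boundary of each handle.

An \emph{Euler chain} is a $1$-chain $\be$ with $\bd\be=\sum_h(-1)^{\operatorname{index}h}\infty_h$. Its class modulo boundaries is an \emph{Euler structure}. By Turaev \cite{Tur}, these form an $H_1(W;\ZZ)$-torsor independent of the decomposition and base points. For smooth $W$ they are the nowhere zero vector fields up to homotopy outside a ball. They always exist when $n$ is even.

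Let $\delta_\beta(\be)$ be the product of the numbers $\delta(f)^{\pm1}$ over the walls crossed by $\be$, and define
\begin{equation}\label{ss}
Z(W,\be)=\sum_\beta\ \delta_\beta(\be)^{-1}\prod_h
\frac{\ev_{\infty_h}(\beta(\bd h))}{N_{\infty_h}(\beta(h))}.
\end{equation}

\begin{thm}\label{main}
Let $C$ be finite semisimple. All the norms above are nonzero, and the following hold.
\begin{enumerate}
\item[(a)] If $n$ is odd, then $N(p)>0$ for every minimal $0$-morphism $p$. There is a unique evaluation taking the value $\sqrt{N(p)}$ on the empty diagram labeled $p$, for all $p$.
\item[(b)] For any $n$, every evaluation extends uniquely to a path integral, which is computed by Walker's state sum.
\item[(c)] If $n$ is even, then \eqref{ss} depends only on $W$ and its Euler structure. It is the partition function of a TQFT on cobordisms with Euler structure, whose state spaces are dual to the skein modules $A(M)$. If $C$ has an evaluation, it equals Walker's invariant.
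\item[(d)] If $n$ is even, $H=SO(n)$, and $C$ has no evaluation, then $Z(S^1\times S^n,\be)$ depends on $\be$. For every even $n$ there is such a $C$ satisfying (W1) and (W2).
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Conditions (W1) and (W2) imply (W3) for all $C$ if and only if $n$ is odd.
\end{cor}

Conditions (W1)--(W3) imply that $C$ is finite semisimple (see the end of \ref{pair}), so part (b) contains Walker's theorem.

\subsection{$n$-categories}\label{ncat}

Manifolds are compact and PL. They are oriented if $H=SO(n)$ and unoriented if $H=O(n)$. As in \cite{W21}, we allow any model of linear pivotal $n$-category that provides string diagrams, for example disklike categories \cite{MW}.

We write $A(M;b)$ for the skein module of an $n$-manifold and $A(Y;c)$ for the skein category of an $(n-1)$-manifold. Manifolds of lower dimension carry germs of $n$-dimensional thickenings. A boundary condition therefore serves both $M$ and the opposite manifold $\ol M$, and we need no conjugation. We use three standard properties \cite{W06,MW}.
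\begin{itemize}
\item \emph{Invariance.} Homeomorphisms act on skein modules. Isotopies and the addition of product collars act trivially.
\item \emph{Gluing.} $A(M_1\cup_YM_2)=A(M_1)\ot_{A(Y)}A(M_2)$.
\item \emph{General position.} A diagram $u$ on $X$ and an oriented manifold $F$ give a product diagram $u\times F$, naturally in $F$. Any diagram on $X\times F$ that is a product on $\bd X\times F$ is, after an isotopy, a product over some small ball in $F$.
\end{itemize}

Let $X=B^k$ with $k<n$, and put $m=n-k$. For a diagram $u$ on $X$ with boundary $c$, let
\[
E(u)=A\bigl(X\times B^m;\bd(u\times B^m)\bigr).
\]
This is the endomorphism algebra of the iterated identity of $u$. It is commutative when $m\ge2$, and its elements can be inserted into any product $u\times F$ with $\dim F=m$.

A \emph{minimal $k$-morphism} is a pair $x=(u,\eps)$ with $\eps\in E(u)$ a primitive idempotent. Its sphere $S_x$ is the diagram $u\times S^m\cup c\times B^{m+1}$ with $\eps$ inserted. We call $C$ \emph{finite semisimple} if it satisfies two conditions. The first is:
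\begin{itemize}
\item[(i)] Each $A(B^{n-1};c)$ is semisimple, with finite-dimensional morphism spaces.
\end{itemize}
Here, and whenever we speak of simple objects, direct sums and summands are adjoined. Condition (i) makes every $E(u)$ semisimple.

Suppose $m\ge2$, and let $y=(v,\eps')$ be a minimal $(k+1)$-morphism on $X\times I$ with ends $u,u'$. The algebras $E(u)$ and $E(u')$ map to the center of $E(v)$. So exactly one primitive idempotent at each end acts as the identity on $\eps'$, and we may write $y:x\to x'$. Rotating $y$ gives $y^*:x'\to x$. Call $x$ and $x'$ \emph{equivalent} if such a $y$ exists. For $m=1$, equivalent means isomorphic. The second condition is:
\begin{itemize}
\item[(ii)] For each $k<n$ and each $c$, there is a finite set of minimal $k$-morphisms with boundary $c$ such that every other one is equivalent to a member of it.
\end{itemize}

Following \cite[\S2.2]{W21}, we pass to the weak completion, which does not change the skein theory. We may then assume that regions and walls (strata of codimension $0$ and $1$) carry labels with $E=\CC$, and that every equivalence class contains such a label. In the unoriented case a reflection changes the label $p$ of a region to a mirror label $\ol p$.

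\subsection{Evaluating at a base point}\label{evals}

Let $D$ be a diagram on $S^n$, and let $\infty$ lie in a region labeled $p$. Deleting a small ball around $\infty$ leaves an element of $E(p)=\CC$. This is $\ev_\infty(D)$.

\begin{lem}\label{perfect}
Let $\infty$ lie in a region of a diagram $w$ on the equator. Then $\ev_\infty$ pairs $A(B^n;w)$ perfectly with $A(\ol{B^n};w)$. Moreover $\ev_\infty(S_x)\ne0$ for every minimal $x$ with $k\ge1$ and every base point in $c\times B^{m+1}$.
\end{lem}

\begin{proof}
Deleting a disk around $\infty$ turns $w$ into an object $w^\circ$ of a category $A(B^{n-1};\cdot)$. This category contains the constant diagram $1_p$, whose endomorphism algebra is $\CC$. The pairing is the composition
\[
\Hom(w^\circ,1_p)\ot\Hom(1_p,w^\circ)\to\CC,
\]
which is perfect by (i).

For $w=\bd(u\times B^m)$ the pairing has the form $(a,a')\mapsto\phi(aa')$, where $\phi$ is a trace on $E(u)$. A nondegenerate trace on a semisimple algebra is nonzero on primitive idempotents.
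\end{proof}

For a wall $f$ we can now define $\delta(f)=\ev_+(S_f)/\ev_-(S_f)$. A diagram $u$ on the interval is a word in walls, and we let $\delta(u)$ be the product of their values.

\begin{lem}\label{hol}
\begin{enumerate}
\item[(1)] Moving $\infty$ across a wall $f$, from source to target, multiplies $\ev_\infty(D)$ by $\delta(f)$.
\item[(2)] If a diagram on $B^n$ is nonzero in the skein module, then $\delta=1$ on every loop in it.
\item[(3)] Words from $p$ to $q$ give only finitely many values of $\delta$. For $q=p$ these form a finite group $\Gamma_p\subset\CC^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a small ball around a point of the wall. The rest of $D$ is an element of $E(f)=\CC$, so it may be replaced by a multiple of the identity. This turns $D$ into a multiple of $S_f$, for base points on either side of the wall within the small ball. That proves (1).

By Lemma \ref{perfect}, a nonzero diagram on $B^n$ extends to a diagram on $S^n$ with nonzero value. Moving $\infty$ around the loop proves (2).

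For any word $u$, the nested spheres $u\times S^{n-1}$ evaluate to a product of nonzero numbers. So $E(u)\ne0$, and $u$ underlies a minimal $1$-morphism. By (2), equivalent minimal $1$-morphisms have the same $\delta$. Finiteness now follows from (ii), and a finite submonoid of $\CC^\times$ is a group.
\end{proof}

By (2) we may discard all diagrams that are not \emph{flat}, meaning that $\delta=1$ around each stratum of codimension two. We do so from now on.

\subsection{The spherical cover}\label{cover}

Choose numbers $\nu(p)\in\CC^\times$ such that all the quantities
\[
\theta(f)=\delta(f)\,\nu(q)/\nu(p),\qquad f:p\to q,
\]
lie in one finite group $G\subset\CC^\times$. In the unoriented case we also require $\nu(\ol p)=\nu(p)$.

Such a choice exists. Form the graph whose vertices are region labels and whose edges are walls, weighted by $\delta$. In the unoriented case, add an edge of weight $1$ between $p$ and $\ol p$ whenever they differ. Since $\delta$ is invariant under reflection, a loop at $p$ has the weight of a word from $p$ to $p$ or to $\ol p$. These weights form a finite group by Lemma \ref{hol}(3), and the graph has finitely many components by (ii). Now choose $\nu$ so that $\theta=1$ on a spanning forest containing the added edges.

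Let $P$ be a principal $G$-bundle over a manifold, and let $L\supset P$ be the associated flat line bundle. A \emph{lifted diagram} is a flat diagram together with a section $\ell$ of $P$ over each region. We require $\ell=\theta(f)\ell'$ across each wall $f$, with $\ell$ on the source side and $\ell'$ on the target side.

On a ball of dimension at least two, a lift of the boundary extends uniquely to any flat filling. The local relations of $C$ therefore lift. They define skein modules $\tA(M,P;b)$ with the three properties of \ref{ncat}. A flat diagram determines the pair (bundle, lift) up to unique isomorphism, so for closed $M$
\begin{equation}\label{coinv}
A(M)=\bigoplus_{[P]}\tA(M,P)_{\Aut P}.
\end{equation}

Let $P$ be a bundle over $B^{n+1}$. For a lifted diagram $D$ on its boundary, put
\[
z(D)=\nu(p)\,\ell\,\ev_\infty(D)\in L,
\]
where $(p,\ell)$ labels the region containing $\infty$. By Lemma \ref{hol}(1), this does not depend on $\infty$. It respects local relations, because $\infty$ can be put outside their support. It is natural under homeomorphisms, and its pairings are perfect by Lemma \ref{perfect}.

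Lifted diagrams for the trivial bundle form an $n$-category $\tC$ with evaluation $z$. Its categories on $B^{n-1}$ are full subcategories of those of $C$. For $k\ge1$, two of its minimal $k$-morphisms with the same boundary are equivalent exactly when they are equivalent in $C$. Its $0$-morphisms are the pairs $(p,\ell)$, and $(p,\ell)$ is equivalent to $(p,\ell')$ exactly when $\ell'/\ell\in\Gamma_p$. Hence $\tC$ is finite semisimple.

If $C$ has an evaluation, we may take $\nu(p)$ to be its value on the empty diagram labeled $p$. Then $\theta=1$, we may take $G=1$, and $z$ is the given evaluation. Conversely, any choice with $G=1$ gives an evaluation on $C$.

\section{Special cases}

\subsection{Turaev--Viro}

Let $C$ be a pivotal fusion category, not necessarily spherical. The ingredients are as follows.
\begin{itemize}
\item The values $\ev_\pm(S_f)$ are the left and right dimensions $d_\pm(f)$ of a simple object, and $\delta=d_+/d_-$.
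\item Simple objects have norm $1$.
\item The unique $0$-morphism has norm $\sum_fd_+(f)d_-(f)=\dim C$.
\end{itemize}
For the decomposition dual to a triangulation with $v$ vertices, \eqref{ss} becomes
\[
Z(W,\be)=(\dim C)^{-v}\sum_\beta\delta_\beta(\be)^{-1}
\prod_{h_2}d_\pm(\beta(h_2))\prod_{h_0}\ev_{\infty_{h_0}}(\mathrm{Tet}).
\]
The sign for each $2$-handle is determined by its base point.

\subsection{Crane--Yetter and Douglas--Reutter}

Let $n=3$. For a ribbon fusion category, $N(p)=1/\dim C$. The canonical evaluation therefore gives the empty diagram the value $(\dim C)^{-1/2}$. In the modular case this is the normalization that produces the Witten--Reshetikhin--Turaev theory \cite[\S3.2]{W21}.

For a fusion $2$-category that supports oriented string diagrams, Theorem \ref{main}(a) shows that sphericality is automatic.

\subsection{A non-spherical category for each even $n$}\label{example}

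Let $\omega=e^{2\pi i/3}$. Take as diagrams the PL-constructible $\ZZ/3$-valued functions that are defined locally up to an additive constant and are products near the boundary. The labels record the jumps of the function.

Two diagrams on $B^n$ with the same boundary have representatives $g,g'$ agreeing there. Impose the relation
\[
g=\omega^{\int(g-g')\,d\chi}\,g',
\]
where the integral is taken against the compactly supported Euler characteristic. This integral is additive and is unchanged by homeomorphisms and collars. So the relations are consistent, and each ball with a fillable boundary condition has a one-dimensional skein module.

Skein modules are spanned by the finitely many classes of $\ZZ/3$-bundles relative to the boundary. Each $A(Y;c)$ is equivalent to a twisted linearization of a finite groupoid, hence is semisimple. Thus (W1) and (W2) hold. So do (i) and (ii): there are three classes of minimal $1$-morphisms, and at most one class for each boundary condition in the other dimensions.

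Consider a wall $f$ with value $0$ on its source side, $1$ on its target side, and any value on the wall itself. For even $n$, an open $n$-ball has $\chi=1$ and $\chi(S^{n-1})=0$. Hence $\ev_-(S_f)=\omega$ and $\ev_+(S_f)=\omega^{-1}$. In $A(S^n)$ the diagram $S_f$ is therefore both $\omega$ and $\omega^{-1}$ times the empty diagram. It follows that $A(S^n)=0$, and (W3) fails.

\section{Proof of invariance}

Subsection \ref{pi2ss} states two results and deduces Theorem \ref{main} from them. They are proved in \ref{pair} and \ref{constr}.

\subsection{From path integral to state sum}\label{pi2ss}

For a compact polyhedron $K$ with a $G$-bundle, define the line
\[
\lambda(K)=\bigotimes_\sigma L_\sigma^{(-1)^{\dim\sigma}},
\]
where $\sigma$ runs over the cells and $L_\sigma$ is the line of flat sections over $\sigma$. Subdivision preserves the Euler characteristic of each open cell, so $\lambda(K)$ is canonically independent of the cell structure.

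The line $\lambda$ is multiplicative under unions (dividing by the intersection), and $\lambda(K\times I)=\lambda(K)$. A trivialization of the bundle trivializes $\lambda$, compatibly with these identifications. Isotopies act trivially, since they factor into moves supported in balls. A $j$-handle contributes $L_h^{(-1)^j}$. Parallel transport along an Euler chain trivializes $\lambda(W)$.

A \emph{twisted path integral} assigns to each $(n+1)$-manifold $W$ with a $G$-bundle $P$ a linear map
\[
Z(W,P):\tA(\bd W,P)\to\lambda(W).
\]
It must be natural under isomorphisms and multiplicative under disjoint union, and must satisfy two further conditions.

{\bf Duality.} The pairing $\ip{\cdot}{\cdot}=Z(M\times I)$ is a perfect $\lambda(M)$-valued pairing between the finite-dimensional spaces $\tA(M,P;b)$ and $\tA(\ol M,P;b)$.

{\bf Gluing.} Suppose $W_{\rm gl}$ is obtained by identifying $M$ and $\ol M$ in $\bd W$, and $s_i,s^i$ are dual bases for this pairing. Then
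\[
Z(W_{\rm gl})(\xi_{\rm gl})=\sum_iZ(W)(\xi\cup s_i\cup s^i)
\ \in\ \lambda(W)\ot\lambda(M)^{-1}=\lambda(W_{\rm gl}).
\]

For $G=1$ this is Walker's notion of path integral.

\begin{thm}\label{pithm}
There is a unique twisted path integral with $Z(B^{n+1})=z$.
\end{thm}

The second result concerns $\tC$. Fix $X=B^k$ with $m=n-k\ge1$, and a boundary condition $c$. For a minimal $x=(u,\eps)$, put $\tr x=z(S_x)$. This is nonzero by Lemma \ref{perfect} (and trivially if $k=0$). Let
\[
[x]\in\tA(X\times S^m;c\times S^m)
\]
be $u\times S^m$ with $\eps$ inserted. Reflecting $S^m$ gives a linear map $\xi\mapsto\ol\xi$ to the skein module of the opposite manifold. Put $N(x,x')=\ip{[x]}{\ol{[x']}}$ and $N(x)=N(x,x)$.

\begin{prop}\label{norms}
\begin{enumerate}
\item[(1)] As $x$ runs through representatives of the equivalence classes, the $[x]$ form a basis. If $x'$ is equivalent to $x$, then $[x']=(\tr x'/\tr x)[x]$.
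\item[(2)] If $m=1$, then $N(x,x')=\dim\Hom(x,x')$. If $m\ge2$, then
\[
N(x,x')=\sum_{y:x\to x'}\frac{(\tr y)^2}{N(y)}.
\]
\item[(3)] If $m$ is odd and $x,x'$ are equivalent, then $N(x,x')$ is a positive real number. If $m$ is even, then $N(x)/(\tr x)^2$ is a positive real number.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Write $a=\nu(p)\ell$ for the factor at a base point, so that $z=a\ev_\infty$. For $k\ge1$, induction using (2) gives
\begin{equation}\label{scale}
N(x)=N_\infty(x)\quad(m\text{ odd}),\qquad
N(x)=a^2N_\infty(x)\quad(m\text{ even}).
\end{equation}
In particular $N_\infty(x)\ne0$.

\emph{Part (a).} Let $n$ be odd. Lift a wall $f:p\to q$ to a wall between $x=(p,\ell)$ and $x'=(q,\ell')$. Then $\tr x'/\tr x=\delta(f)^{-1}$, so (1) gives
\[
N(x,x')=\delta(f)^{-1}N(x),\qquad N(x')=\delta(f)^{-2}N(x).
\]
By (3), the first equation shows that $\delta(f)>0$. The finite groups $\Gamma_p$ thus consist of positive reals, and so are trivial.

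Every endomorphism of $p$ therefore lifts to an endomorphism of $x$. By (2) and \eqref{scale}, $N(p)=N(x)>0$. The second equation now reads $\delta(f)\sqrt{N(q)}=\sqrt{N(p)}$. Also $N(\ol p)=N(p)$ by naturality. So $\nu=\sqrt N$ is an admissible choice with $G=1$, and it gives the required evaluation. Uniqueness holds because the empty diagrams span $A(S^n)$.

\emph{Part (b).} Take $G=1$ in Theorem \ref{pithm}. For the formula we argue as in \cite[\S4.1]{W21}, allowing general $G$ for later use.

Remove the handles from the top down. When a $j$-handle with $j\ge2$ is reached, its attaching region $X\times S^{j-1}$ has a product boundary condition, determined by the earlier labels. By Proposition \ref{norms}, the elements $[x]$ and $\ol{[x]}/N(x)$ are dual bases. So the handle contributes a sum over $x$ with weight $\tr x/N(x)$, and adds $x\times S^{j-1}$ to the diagram. A $1$-handle contributes a sum over dual bases for $z$, and a $0$-handle contributes a value of $z$. For $G=1$ this is Walker's sum.

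\emph{Part (c).} Let $n$ be even. Use $\be$ to trivialize $\lambda(W)$, and consider
\begin{equation}\label{gauge}
\sum_{[P]}\frac{Z(W,P)}{|\Aut P|}.
\end{equation}
This is an invariant of $W$ with its Euler structure. We show that it equals \eqref{ss}.

By \eqref{scale}, the weight of a handle $h$ of index $j\le n$ is $a_h^{(-1)^j}$ times its factor in \eqref{ss}.

For a top handle take $x=(p,\ell)$ and $x'=(p,\ell')$ with $\ell'/\ell\in\Gamma_p$, and let $a,a'$ be their factors. A morphism $f:x\to x'$ has $(\tr f)^2=aa'\ev_-(S_f)\ev_+(S_f)$. Also $N(x,x')=(a'/a)N(x)$. By (2), the terms of $N(p)$ with this value of $\ell'/\ell$ add up to $N(x)/a^2$. Hence
\[
N(p)=|\Gamma_p|\,N(x)/a^2\ne0.
\]
Each equivalence class over $p$ contains exactly $|\Gamma_p|$ pairs $(p,\ell)$. We may therefore sum over all $\ell$, with weight
\[
\frac{\tr x}{|\Gamma_p|\,N(x)}=\frac{a^{-1}}{N(p)}.
\]

Pairs consisting of a bundle and a lifted labeling have no nontrivial automorphisms, and their isomorphism classes correspond to the labelings $\beta$. This absorbs the weights $1/|\Aut P|$. Finally, crossing a wall $f$ multiplies $a$ by $\delta(f)^{-1}$. So the trivialization given by $\be$ sends $\prod_ha_h^{(-1)^j}$ to $\delta_\beta(\be)^{-1}$. This proves that \eqref{gauge} equals \eqref{ss}. For $G=1$, \eqref{gauge} is Walker's invariant.

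Now let $W$ be a cobordism from $M$ to $M'$, both closed. An Euler structure on it is defined using the handles of $W$ relative to $M$. It trivializes $\lambda(W)\ot\lambda(M)^{-1}$, so by duality $Z(W,P)$ becomes a map $\tA(M',P)\to\tA(M,P)$.

Given a bundle $P'$ on $M'$, sum these maps over the extensions $P$ of $P'$ to $W$, with weights $1/|\Aut(P\text{ rel }M')|$. By naturality and \eqref{coinv}, the result is a map $A(M')\to A(M)$. Euler chains add under composition, and a bundle is extended over a composite one piece at a time. As in finite gauge theory \cite{FQ}, these maps therefore respect composition, cylinders and disjoint union. Their duals form the required TQFT.

\emph{Part (d).} If every $\Gamma_p$ is trivial and $H=SO(n)$, the construction of \ref{cover} gives $G=1$. So if there is no evaluation, some $\Gamma_p$ is nontrivial.

By (1), the $G$-module $\tA(S^n)$ has one summand for each class of $0$-morphisms $p$ of $C$. That summand is induced from the tautological character of $\Gamma_p$.

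Let $\be_0$ be the product Euler structure on $S^1\times S^n$. By the gluing formula, the bundle with holonomy $g$ contributes the trace of $g$ on $\tA(S^n)$. So \eqref{gauge} is the multiplicity of the trivial character, which is the number of classes with $\Gamma_p=1$.

Adding a suitable generator of $H_1$ to $\be_0$ multiplies that contribution by $g^{-1}$. The result is the multiplicity of the tautological character, which is the number of all classes. These two numbers differ. The examples were given in \ref{example}.
\end{proof}

\subsection{Pairings and norms}\label{pair}

This subsection concerns $\tC$ and its evaluation $z$ only, and we drop the tildes. We keep the notation $X=B^k$ and $m=n-k$. Write $S^m=D_+\cup D_-$ for the two hemispheres.

We begin with Proposition \ref{norms}(1). For $m=1$ the skein module is the zeroth Hochschild homology of the semisimple category $A(X;c)$, and the claim is clear. For $m\ge2$, put
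\[
\cA=A(X\times S^{m-1};c\times S^{m-1}).
\]
The skein modules of $X\times D_+$ and $X\times D_-$ form a left $\cA$-module $\cB$ and a right $\cA$-module $\cB'$. They are perfectly paired by $z$, after adjoining $c\times B^{m+1}$.

A minimal $x=(u,\eps)$ defines a summand $\hat x$ of the object $u\times S^{m-1}$, by inserting $\eps$. We have $\cB(\hat x)=\eps E(u)=\CC1_x$, and likewise $\cB'(\hat x)=\CC1'_x$. Here $1_x\cup1'_x=[x]$.

By general position, the $1_x$ generate $\cB$ and the $1'_x$ generate $\cB'$. For the same reason $\cA(\hat x,\hat x')$ is spanned by the elements $[y]$ with $y:x\to x'$. Pairing with $1'_{x'}$ gives
\begin{equation}\label{bubble}
[y]\,1_x=\frac{\tr y}{\tr x'}\,1_{x'}\ne0.
\end{equation}

\begin{lem}\label{ball}
The submodule $K_x\subset\cB$ generated by $1_x$ is simple. The module $\cB$ is the direct sum of the $K_x$, one for each equivalence class.
\end{lem}

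\begin{proof}
By \eqref{bubble}, $K_x(\hat x')\ne0$ exactly when $x$ and $x'$ are equivalent.

Let $\xi\in K_x$ be nonzero. It pairs nontrivially with $\cB'$, so the submodule it generates contains some $1_{x'}$. There is then a minimal $y:x\to x'$. Applying \eqref{bubble} to $y^*$ shows that this submodule contains $1_x$. Thus $K_x$ is simple.

It follows that equivalent morphisms give the same submodule, and inequivalent ones give non-isomorphic submodules. These submodules generate $\cB$, so their sum is direct and equals $\cB$.
\end{proof}

By gluing,
\[
A(X\times S^m;c\times S^m)=\bigoplus_x\cB'\ot_\cA K_x.
\]
The summand indexed by $x$ is a quotient of $\cB'(\hat x)$. It is therefore spanned by $[x]$, which is nonzero because $\tr x\ne0$. This proves Proposition \ref{norms}(1).

\medskip

Next we define pairings on $M_m=B^{n-m}\times S^m$, for arbitrary boundary conditions. They will be identified with $Z(M_m\times I)$ in \ref{constr}.

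For $m=0$, use $z$ on each of the two balls. Suppose the pairings on $M_{m-1}$ are perfect pairings of finite-dimensional spaces. The manifold $M_m\times I$ is the union of the two balls $X\times I\times D_\pm$ along $M_{m-1}=X\times I\times S^{m-1}$. Define a functional on the skein module of its boundary by
\begin{equation}\label{std}
\xi_+\cup\xi_-\ \longmapsto\ \sum_iz(\xi_+\cup s_i)\,z(\xi_-\cup s^i),
\end{equation}
where $s_i,s^i$ are dual bases for $M_{m-1}$.

The pairing on $M_{m-1}$ is a functional on the skein module of the double. So it is balanced over $A(\bd M_{m-1})$, and so is $\sum s_i\ot s^i$. By gluing, \eqref{std} is well defined. The choice of hemispheres is immaterial by isotopy invariance. The pairings are therefore natural under product homeomorphisms.

Let $Y=X\times S^{m-1}$, so that $M_{m-1}=Y\times I$. Reading $I$ backwards, the pairing on $M_{m-1}$ takes the form $\ip{t}{s}=T(st)$. Here $T$ is a nondegenerate trace on the category $A(Y;\cdot)$.

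Under this identification, $t\mapsto\ol t$ becomes a linear map $t\mapsto t^*$ from $\cA(\hat x,\hat x')$ to $\cA(\hat x',\hat x)$. It reverses composition and satisfies $[y]^*=[y^*]$. Thus $T([y^*][y'])=N(y',y)$. Also $\tr y^*=\tr y$, since $S_{y^*}$ is a rotation of $S_y$.

We now prove the following together, by induction on $m\ge1$:
\begin{itemize}
\item parts (2) and (3) of Proposition \ref{norms};
\item $A(Y;\cdot)$ is finite semisimple for every boundary condition;
\item the pairings on $M_m$ are perfect pairings of finite-dimensional spaces.
\end{itemize}
For $m=1$, only Steps 1 and 5 are needed, since $Y$ consists of two balls.

\medskip\noindent{\bf Step 1: the recursion.}
Apply \eqref{std} to $[x]$ and $\ol{[x']}$, with both idempotents $\eps,\eps'$ placed over $D_+$.

For $m=1$ the result is the trace of the operator $a\mapsto\eps'a\eps$ on $\Hom(u,u')$. This is $\dim\Hom(x,x')$.

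For $m\ge2$, the inductive hypothesis supplies the dual bases $[y]$ and $\ol{[y]}/N(y)$, where $y$ runs over minimal morphisms with ends $u,u'$. The ball over $D_+$ contributes $\tr y$ if $y:x\to x'$, and zero otherwise. The other ball contributes $\tr y/N(y)$. This proves (2).

\medskip\noindent{\bf Step 2: positivity.}
If $m\ge3$ is odd, every term in (2) is positive by induction.

Let $m$ be even. Let $\Lambda\subset\cA(\hat x,\hat x)$ be the real span of the basis $\{[y]\}$. Any minimal $w:x\to x$ has $[w]=\mu[y]$ for some basis element, and then $N(w)=\mu^2N(y)$. Both norms are positive by induction, so $\mu$ is real. Thus $\Lambda$ contains every $[w]$.

It follows that $\Lambda$ is closed under $*$. It is also closed under composition. Indeed, $[y'][y]$ is the product of a composite diagram with $S^{m-1}$, with an idempotent inserted, and that idempotent is a sum of primitive ones.

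The form $(a,b)=T(a^*b)$ on $\Lambda$ is diagonal in the basis $\{[y]\}$, with entries $N(y)>0$. It satisfies $(ab,b')=(b,a^*b')$. So left multiplication by $a+a^*$ is symmetric and has real eigenvalues.

Define a character $d$ of $\cA(\hat x,\hat x)$ by $a1_x=d(a)1_x$. By \eqref{bubble}, $d([y])=\tr y/\tr x$, and hence $d(a^*)=d(a)$. For $a\in\Lambda$, the number $2d(a)=d(a+a^*)$ is one of the eigenvalues just considered, so it is real. Therefore
\[
\frac{N(x)}{(\tr x)^2}=\sum_{y:x\to x}\frac{d([y])^2}{N(y)}>0.
\]

\medskip\noindent{\bf Step 3: the module $\cB$ is projective.}
For $\xi\in\cB(w)$, define $\sigma(\xi)\in\cA(\hat x,w)$ by
\[
T(s\,\sigma(\xi))=z(s\xi\cup1'_x)\qquad\text{for all }s\in\cA(w,\hat x).
\]
This is a map of modules $\cB\to\cA(\hat x,-)$. Testing against $s=[y^*]$ gives
\[
\sigma(1_x)=\sum_{y:x\to x}\frac{\tr y}{N(y)}[y],
\qquad\text{and hence}\qquad
\sigma(1_x)\,1_x=\frac{N(x)}{\tr x}\,1_x.
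\]
Since $N(x)\ne0$, the module $K_x$ is a summand of $\cA(\hat x,-)$. By Lemma \ref{ball} and (ii), $\cB$ is a summand of a finite sum of modules $\cA(u\times S^{m-1},-)$.

\medskip\noindent{\bf Step 4: semisimplicity.}
Let $\cT=A(Y;c')$, where $c'$ is arbitrary. Its morphism spaces are finite-dimensional by induction. After an isotopy, $c'$ is a product $c\times D$ over some ball $D\subset S^{m-1}$.

Remove $X\times D\times[\frac13,\frac23]\cong X\times B^m$ from $Y\times I$. Let $R(w)$ be the skein module of what remains, with condition $w$ on the new boundary $X\times S^{m-1}$. Gluing gives $\cT=R\ot_\cA\cB$ as $\cT$-bimodules. By Step 3, $\cT$ is a summand of a finite sum of bimodules $R(u\times S^{m-1})$.

Let $Y'=X\times\ol{(S^{m-1}\setminus D)}$, an $(n-1)$-ball. Cutting along $Y'\times\{\frac12\}$ divides the remaining manifold into two copies of $Y\times I$. Therefore
\[
R(u\times S^{m-1})=\cT\ot_{\cS_u}\cT.
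\]
Here $\cS_u$ is the skein category of $Y'$ with the boundary condition determined by $c'$ and $u$. It maps to $\cT$ by adjoining $u\times D$.

Consequently every $\cT$-module $V$ is a summand of a finite sum of induced modules $\cT\ot_{\cS_u}V$. Each $\cS_u$ is finite semisimple, so these modules are projective. They are generated at a finite set of objects that does not depend on $V$. Hence $\cT$ is semisimple with finitely many simple objects.

\medskip\noindent{\bf Step 5: the next pairing.}
Cut $M_m$ along $Y$. Step 4 and gluing give
\[
A(M_m;b)=\bigoplus_sA(X\times D_+;s)\ot A(X\times D_-;s),
\]
where $s$ runs over the finitely many simple objects of $A(Y;\cdot)$. The same holds for $\ol{M_m}$.

In \eqref{std}, different summands pair to zero. On the summand $s$, the pairing is $T(\mathrm{id}_s)^{-1}$ times the product of the two ball pairings. So it is perfect. This completes the induction.

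\begin{proof}[Proof of Corollary \ref{cor}]
For even $n$ see \ref{example}. In general, (W1) and (W2) with $k=0$ give (i).

The proof of Proposition \ref{norms}(1) did not use (ii). For $k\ge1$ it applies to $C$ itself, with $z$ replaced by $\ev_\infty$ at a point of $c\times\{0\}\subset c\times B^{m+1}$. So (W1) gives (ii) for $k\ge1$. If (W3) holds, the same proof gives (ii) for $k=0$.

Now let $n$ be odd, and do not assume (W3). Each component of the graph in \ref{cover} defines a finite semisimple category. By Theorem \ref{main}(a), each of these has an evaluation. The space $A(S^n)$ is the direct sum of their sphere modules, so the sum of these evaluations is an evaluation on $C$. Each summand is nonzero, so by (W1) there are finitely many components, and $C$ is finite semisimple.
\end{proof}

\subsection{Constructing the path integral}\label{constr}

It remains to prove Theorem \ref{pithm}. Uniqueness is immediate: by induction on the index, the gluing formula determines the effect of attaching each handle.

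For existence we use the standard handle calculus, as in \cite[\S4.2]{W21}; a detailed smooth account with corners is in \cite{Hai}. It says that every cobordism relative to its boundary has a handle decomposition. Any two are related by reparametrizing handles, isotoping attaching maps, exchanging disjoint handles, and creating or cancelling complementary pairs.

\medskip\noindent{\bf Handle maps.}
Let $h$ be a $j$-handle, with attaching region $M\cong M_{j-1}$ and complementary boundary region $M'$. The bundle is trivial over $h$, so the results of \ref{pair} apply. Define
\[
Z(h):\tA(M';b)\to\tA(M;b)\ot L_h^{(-1)^j}
\]
by the requirement
\begin{equation}\label{hmap}
\ip{Z(h)\xi}{\eta}=z(\xi\cup\eta)\qquad\text{for all }\eta\in\tA(\ol M;b).
\end{equation}
For $j=0$ this means $Z(h)=z$.

Changing the trivialization by $g\in G$ scales $z$ by $g$. By \eqref{std}, it scales the pairing by $g^{\chi(M)}=g^{1-(-1)^j}$. So $Z(h)$ is well defined with values in the indicated line. It is natural in $b$, and by gluing it extends to a handle attached to any $n$-manifold.

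A handle decomposition of a cobordism $W$ from $M$ to $M'$ now gives a map
\[
Z(W,P):\tA(M',P;b)\to\tA(M,P;b)\ot\lambda(W)\ot\lambda(M)^{-1}.
\]

\medskip\noindent{\bf Independence of the decomposition.}
Reparametrizations do not change this map, by naturality of the pairings. Isotopies do not change it, by invariance. Disjoint handles give commuting maps.

Let $h,h'$ be a complementary pair, of indices $j$ and $j+1$. Their union is a ball, forming a trivial cobordism from an $n$-ball $\Delta$ to an $n$-ball $\Delta'$. Trivialize the bundle over it, which also trivializes all the lines involved.

Attach the pair along $\Delta$ to a $0$-handle $h_0$. In the standard model of a complementary pair, $h_0\cup h$ is $M_j\times I$ with the decomposition used in \ref{pair}, and $h'$ is attached along $M_j\times\{1\}$. So the functional $z\circ Z(h)$ is the pairing on $M_j$. By \eqref{hmap}, the functional $z\circ Z(h)\circ Z(h')$ is then $z$ itself.

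This means that
\[
z\bigl(Z(h)Z(h')\xi\cup\eta\bigr)=z(\xi\cup\eta)
\]
for all skeins $\xi$ on $\Delta'$ and $\eta$ on the rest of $\bd h_0$. The pairings defined by $z$ are perfect. Hence $Z(h)Z(h')$ is the canonical identification of the skein modules of $\Delta'$ and $\Delta$.

Thus $Z(W,P)$ is well defined. By construction it is natural, respects composition and disjoint union, and commutes with extending a cobordism by a product. Taking $M=\emptyset$ defines the path integral. In particular $Z(B^{n+1})=z$, and $Z(M_j\times I)$ is the pairing of \ref{pair}.

\medskip\noindent{\bf Duality and gluing.}
Let $M$ be any $n$-manifold with a bundle. View $M\times I$ as a cobordism from $M\sqcup\ol M$ to $\bd M\times I$. Applying its map to the product diagram $b\times I$ gives a finite sum
\[
\gamma=\sum_is_i\ot s^i\ \in\ \tA(M,P;b)\ot\tA(\ol M,P;b)\ot\lambda(M)^{-1}.
\]

The manifold $W_{\rm gl}$ is obtained by attaching this cobordism to $W$. So the gluing formula holds with this $\gamma$.

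Finally, the product cobordism on $M$ can be formed in two stages. First create a disjoint copy of $M\times I$, and then attach the above cobordism between the original $M$ and the new $\ol M$. This gives
\[
\zeta=\sum_i\ip{\zeta}{s^i}\,s_i\qquad\text{for all }\zeta\in\tA(M,P;b).
\]
The same argument applies with $M$ and $\ol M$ exchanged. So both spaces are finite-dimensional, the pairing is perfect, and $\gamma$ is its dual basis tensor. This completes the proof of Theorem \ref{pithm}.

\end{document}
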